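\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tB}{\tilde B}
\newcommand{\wB}{\widehat{B}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\hy}{\hat y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Curious Lefschetz for cluster varieties]{A short proof of the curious Lefschetz theorem for cluster varieties}
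\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Speyer proved that the cohomology of a full rank cluster variety with the Louise property is of mixed Tate type, is split over $\QQ$, and in even dimension has the curious Lefschetz property. We give a short proof of their theorem. The Lefschetz isomorphisms come from isomorphisms of vector bundles on log Calabi--Yau compactifications. The splitting comes from a symmetry that forces the class of the Gekhtman--Shapiro--Vainshtein form to be rational up to a scalar. The only cohomology groups and periods that we need to know explicitly are those of a torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{cluster variety} is the spectrum $\cA$ of a cluster algebra $A$ in the sense of Fomin and Zelevinsky \cite{FZ}. Lam and Speyer \cite{LS} showed that, for a large class of these varieties, the mixed Hodge structure on $H^\ast(\cA)$ is split and has a Lefschetz symmetry. The purpose of this note is to prove their main theorem, in the same generality, by a shorter route. We first recall its hypotheses and its statement.

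\subsection{The Louise property}\label{ssec:louise}
Our cluster algebras are skew-symmetric, of geometric type and defined over $\CC$, and their frozen variables are inverted; Section~\ref{sec:cluster} has the definitions. Each seed has $n$ mutable variables, $m$ frozen variables, and an $(n+m)\times n$ exchange matrix $\tB$. If the columns of $\tB$ are linearly independent, then $A$ and $\cA$ are said to have \emph{full rank}.

The \emph{quiver} of a seed has the mutable indices as its vertices, with an edge $i \to j$ when $\tB_{ij}>0$. An edge lying on no bi-infinite directed path is called \emph{separating}. The class of \emph{Louise} cluster algebras is defined by induction on $n$. It contains $A$ in each of the following two cases.
\begin{enumerate}
\item Some seed of $A$ is \emph{isolated}, meaning that its quiver has no edges.
\item Some seed of $A$ has a separating edge $i \to j$, and freezing any one of the sets $\{i\}$, $\{j\}$, $\{i,j\}$ in this seed gives a Louise cluster algebra.
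\end{enumerate}

\subsection{The theorem of Lam and Speyer}\label{ssec:statement}
Write $H^k(X,\CC) = \bigoplus_{p,q} H^{k,(p,q)}(X)$ for the Deligne splitting of the cohomology of a variety $X$. The cohomology is \emph{of mixed Tate type} when only summands with $p=q$ occur. It is \emph{split over $\QQ$} when every summand is spanned by rational classes. The three statements below make up \cite[Theorem 8.3]{LS}.

\begin{TheoremIntro}[proved in Section \ref{sec:main}]
A Louise cluster variety of full rank is a smooth affine variety, and its cohomology is of mixed Tate type and split over $\QQ$.
\end{TheoremIntro}

Fix a seed, with cluster $(x_1,\ldots,x_{n+m})$, and let $\wB$ be a skew-symmetric complex matrix of size $n+m$ whose first $n$ columns form $\tB$. Following \cite{GSV, LS}, we call
\begin{equation}\label{eq:GSV}
\gamma = \sum_{i,j=1}^{n+m} \wB_{ij}\, \dlog x_i \wedge \dlog x_j
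\end{equation}
a \emph{GSV form}. It has \emph{full rank} if $\wB$ is invertible.

Let $X$ be smooth of dimension $2d$, with cohomology of mixed Tate type, and let $\gamma \in H^{2,(2,2)}(X)$. The pair $(X,\gamma)$ has the \emph{curious Lefschetz property} of Hausel and Rodriguez-Villegas \cite{HR} if
\begin{equation}\label{eq:curious}
\gamma^{d-p} : H^{p+s,(p,p)}(X) \longrightarrow H^{2d-p+s,(2d-p,2d-p)}(X)
\end{equation}
is bijective whenever $p \leq d$ and $s \geq 0$.

\begin{TheoremIntro}[proved in Section \ref{sec:main}]
Let $\cA$ be a Louise cluster variety of full rank and of dimension $2d$. Then $(\cA,\gamma)$ has the curious Lefschetz property for every $\gamma \in H^{2,(2,2)}(\cA)$ with $\gamma^d \neq 0$. Every GSV form of full rank is regular on $\cA$ and represents such a class.
\end{TheoremIntro}

This is stated in \cite{LS} for GSV forms only. Allowing all classes with $\gamma^d \neq 0$ makes the proof easier.

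\begin{TheoremIntro}[proved in Section \ref{sec:main}]
If $\cA$ is a Louise cluster variety of full rank and of any dimension $e$, then $H^{p+s,(p,p)}(\cA)$ and $H^{e-p+s,(e-p,e-p)}(\cA)$ have the same dimension for all $p$ and $s$.
\end{TheoremIntro}

\subsection{Earlier work, and the method}
The proof in \cite{LS} is a Mayer--Vietoris induction, and most of its length lies outside the inductive step. Lam and Speyer retract the surface $xx' = 1+z^b$ onto a necklace of spheres, compute its periods, and determine its Deligne splitting. They develop covering maps of cluster varieties, use a sequence of covers to bring $\wB$ into block form in the isolated case, and apply a Lefschetz theorem for tensor products. They also study rational logarithmic forms by means of blow-ups, and they obtain the splitting from a primitive decomposition. The theorem has since been extended to sink-recurrent seeds by Galashin, Lam, Sherman-Bennett and Speyer \cite{GLSBS}, and refined to motives by Hlavinka \cite{Hla} and by Liu and Liu \cite{LL}. The Lefschetz statements \cite[Theorem 10.1]{GLSBS} and \cite[Lemma 3.2]{LL} rest on the calculation just described.

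We keep the induction but change what it proves. Call a smooth variety of dimension $2d$ \emph{$F$-Lefschetz} if every $\gamma \in F^2H^2$ with $\gamma^d \neq 0$ induces isomorphisms $\gamma^j : \Gr_F^{d-j} H^\ast \to \Gr_F^{d+j} H^\ast$, where $F$ is the Hodge filtration. This condition involves no weights, no seed and no preferred form, so there is no form to normalize or to follow through mutations. The proof then has three steps.
\begin{enumerate}
\item Log Calabi--Yau varieties are $F$-Lefschetz, and the property passes to free finite quotients and through Mayer--Vietoris sequences. Hence it holds for Louise cluster varieties of full rank and even dimension.
\item The part of $H^2(\cA)$ fixed by the rescalings of cluster variables injects into $H^2$ of a cluster torus. This gives one rational class $\gamma \in F^2H^2(\cA)$ with $\gamma^d \neq 0$.
\item Multiplication by that class determines $F$. So $F$ is defined over $\QQ$, which gives the Tate property, the splitting and curious Lefschetz together.
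\end{enumerate}

The Hodge theory in steps (1) and (3) is not new. The closest work is that of Harder \cite{Har}, who proved curious Lefschetz for log symplectic pairs of pure weight $2$, among them certain varieties of cluster type. Proposition~\ref{prop:logCY} is his argument. His theorem requires a log symplectic compactification of the whole variety. We do not know one for a general Louise cluster variety, and we compactify only products of surfaces and copies of $\CC^\ast$. That a Lefschetz class determines $F$ is the uniqueness of the monodromy filtration \cite[1.6.1]{Del80}. It was used in this way by Harder and by Mellit \cite{Mel}, who proved curious Lefschetz for character varieties by cell decompositions.

Besides the induction, we take from \cite{LS} the ideas of passing to a finite cover of an isolated variety and of multiplying by $\CC^\ast$ in odd dimension. The group in step (2) also appears there. Liu and Liu \cite{LL} use the fact that invariant classes in $H^2$ have type $(2,2)$, but they take rationality on isolated charts from the period computation of \cite{LS}. No result from any of these papers is assumed below. We rely on standard mixed Hodge theory and on the facts about cluster algebras quoted in Section~\ref{sec:cluster}, none of which concerns cohomology.

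\subsection{Outline}
Section~\ref{sec:hodge} contains the Hodge theory. Section~\ref{sec:cluster} fixes notation for cluster algebras. In Section~\ref{sec:FL} we carry out the induction, and in Section~\ref{sec:GSV} we study the class of a GSV form. Section~\ref{sec:main} assembles the proof.

\section{The Hodge filtration and the Lefschetz property}\label{sec:hodge}

\subsection{Mixed Hodge structures}
All varieties in this section are smooth and irreducible, and cohomology has complex coefficients unless we say otherwise. We use the following standard facts; see \cite[\S 2.3 and \S 3.2]{Del71} and \cite[Chapters 3--5]{PS}.

Morphisms of mixed Hodge structures are strict for the Hodge filtration $F$, and the functors $\Gr_F^p$ are exact. Pullbacks, cup products, the K\"unneth isomorphism and the maps in a Mayer--Vietoris sequence are such morphisms. The Deligne splitting is functorial and satisfies
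\begin{equation}\label{eq:splitting}
F^aH^k = \bigoplus_{p \geq a} H^{k,(p,q)}, \qquad W_aH^k = \bigoplus_{p+q \leq a} H^{k,(p,q)}.
\end{equation}
The summand $H^{k,(p,q)}$ maps isomorphically onto the Hodge component $F^p \cap \overline{F^q}$ of $\Gr^W_{p+q}H^k$.

A \defn{good compactification} of $X$ is a smooth complete variety $\oX \supseteq X$ in which $D = \oX \setminus X$ is a simple normal crossings divisor. For any such $\oX$, Deligne's degeneration theorem \cite[3.2.13 and 3.2.14]{Del71} gives
\begin{equation}\label{eq:degeneration}
\Gr_F^p H^{p+s}(X) = H^s\bigl(\oX, \Omega^p(\log D)\bigr),
\end{equation}
with cup product induced by wedge product. In particular $F^{p+1}H^p(X)=0$, and $F^pH^p(X)$ is the space of global logarithmic $p$-forms, all of which are closed. An \'etale map $X' \to X$ extends to suitable good compactifications, and it pulls a nonzero logarithmic form back to a nonzero logarithmic form. Therefore
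\begin{equation}\label{eq:injective}
F^pH^p(X) \to F^pH^p(X') \quad \text{is injective when $X' \to X$ is \'etale.}
\end{equation}

\subsection{Log Calabi--Yau varieties}
Let $X$ have dimension $2d$. A class $\gamma \in F^2H^2(X)$ is \defn{nondegenerate} if $\gamma^d \neq 0$. By \eqref{eq:injective} with $p=2d$, nondegenerate classes remain nondegenerate after \'etale pullback. We call $X$ \defn{$F$-Lefschetz} if the map
\begin{equation}\label{eq:FL}
\gamma^j : \Gr_F^{d-j} H^k(X) \longrightarrow \Gr_F^{d+j} H^{k+2j}(X)
\end{equation}
is bijective for every nondegenerate $\gamma$, every $j \geq 0$ and every $k$.

We call a variety \defn{log Calabi--Yau} if it has a good compactification on which the line bundle $\cO(K_{\oX}+D)$ is trivial. The variety $\CC^\ast \subset \PP^1$ is an example, and a product of log Calabi--Yau varieties is log Calabi--Yau.

\begin{proposition}\label{prop:logCY}
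A log Calabi--Yau variety of dimension $2d$ is $F$-Lefschetz.
\end{proposition}

\begin{proof}
View a nondegenerate class $\gamma$ as a section of $\Omega^2(\log D)$. Then $\gamma^d$ is a nonzero section of the trivial line bundle $\Omega^{2d}(\log D)$ on the complete variety $\oX$, so it vanishes nowhere. Thus, for each fiber $V$ of the rank $2d$ bundle $\Omega^1(\log D)$, the value of $\gamma$ in $\bigwedge^2 V$ is symplectic. By linear algebra, $\gamma^j : \bigwedge^{d-j}V \to \bigwedge^{d+j}V$ is then bijective. (For the standard symplectic element this is \cite[Proposition 1.2.30]{Huy}, and all symplectic elements are equivalent under $\mathrm{GL}(V)$.) So
\[
\gamma^j : \Omega^{d-j}(\log D) \longrightarrow \Omega^{d+j}(\log D)
\]
is an isomorphism of vector bundles. Take sheaf cohomology and apply \eqref{eq:degeneration}.
\end{proof}

\subsection{Quotients and unions}

\begin{lemma}\label{lem:closure}
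A variety $X$ of even dimension is $F$-Lefschetz in each of the following cases.
\begin{enumerate}
\item There is a finite \'etale Galois cover $X' \to X$ with $X'$ an $F$-Lefschetz variety.
\item $X = U \cup V$, where $U$, $V$ and $U \cap V$ are $F$-Lefschetz open subvarieties.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a nondegenerate class on $X$. Its pullbacks to $X'$, $U$, $V$ and $U \cap V$ are nondegenerate.

(1) Pullback identifies $H^\ast(X)$ with the Galois invariants in $H^\ast(X')$, and by exactness the same is true after applying $\Gr_F^p$. The isomorphisms \eqref{eq:FL} for $X'$ and the pullback of $\gamma$ are equivariant, so they restrict to isomorphisms of invariants.

(2) The Mayer--Vietoris sequence remains exact after applying $\Gr_F^p$, and its maps commute with multiplication by the even degree class $\gamma$. Hence $\gamma^j$ maps the exact sequence for $p=d-j$ to the one for $p=d+j$. It is bijective on the terms belonging to $U$, $V$ and $U \cap V$. By the five lemma it is bijective on those belonging to $X$.
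\end{proof}

\subsection{Rationality of the Hodge filtration}

\begin{proposition}\label{prop:rigid}
Let $X$ be $F$-Lefschetz, and suppose that some nondegenerate class lies in $H^2(X,\QQ)$. Then $H^\ast(X)$ is of mixed Tate type and split over $\QQ$. Moreover $F^2H^2(X) = H^{2,(2,2)}(X)$, and $(X,\gamma)$ has the curious Lefschetz property for every nondegenerate $\gamma$.
\end{proposition}

\begin{proof}
Let $\eta$ be a rational nondegenerate class, and write $F^p$ for $\bigoplus_k F^pH^k(X)$. Injectivity and surjectivity of \eqref{eq:FL} for $\eta$ say, respectively, that
\[
F^{d-j+1} = \{ v \in F^{d-j} : \eta^j v \in F^{d+j+1} \}
\qquad\text{and}\qquad
F^{d+j} = \eta^j F^{d-j} + F^{d+j+1}.
\]
So if $F^{d-j}$ and $F^{d+j+1}$ are defined over $\QQ$, then so are $F^{d-j+1}$ and $F^{d+j}$. Starting at $j=d$, where $F^0 = H^\ast(X)$ and $F^{2d+1}=0$, and descending to $j=1$, we find that every $F^p$ is defined over $\QQ$.

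In particular $\overline{F^p} = F^p$. The Hodge components $F^p \cap \overline{F^q}$ and $F^q \cap \overline{F^p}$ of $\Gr^W_{p+q}H^k(X)$ therefore coincide, so they vanish when $p \neq q$. Thus $H^\ast(X)$ is of mixed Tate type, and \eqref{eq:splitting} gives
\[
H^{k,(p,p)}(X) = F^pH^k(X) \cap W_{2p}H^k(X) \xrightarrow{\ \sim\ } \Gr_F^pH^k(X).
\]
Both filtrations are defined over $\QQ$, hence so is this intersection. The same formula shows that $F^2H^2(X) = H^{2,(2,2)}(X)$, and it identifies \eqref{eq:curious} with \eqref{eq:FL} for $j = d-p$ and $k = p+s$.
\end{proof}

\section{Cluster algebras}\label{sec:cluster}

\subsection{Seeds and cluster tori}
A \defn{seed} consists of a \defn{cluster} $(x_1,\ldots,x_{n+m})$ of algebraically independent generators of a field over $\CC$, together with an $(n+m) \times n$ integer matrix $\tB$ whose top $n$ rows form a skew-symmetric matrix. Write $[a]_+ = \max(a,0)$. For $k \leq n$, put
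\[
\hy_k = \prod_{i=1}^{n+m} x_i^{\tB_{ik}}, \qquad M_k = \prod_{i=1}^{n+m} x_i^{[-\tB_{ik}]_+}.
\]
Neither monomial involves $x_k$. \defn{Mutation} at $k$ replaces $x_k$ by the element $x'_k$ with
\begin{equation}\label{eq:exchange}
x_k x'_k = M_k (1+\hy_k).
\end{equation}
It negates row $k$ and column $k$ of $\tB$, and it adds $[\tB_{ik}]_+[\tB_{kj}]_+ - [-\tB_{ik}]_+[-\tB_{kj}]_+$ to each remaining entry $\tB_{ij}$. The \defn{cluster algebra} $A$ is generated over $\CC$ by the members of all clusters reachable by mutation and by the inverses of the \defn{frozen variables} $x_{n+1},\ldots,x_{n+m}$. We put $\cA = \Spec A$.

To \defn{freeze} a set of mutable indices is to delete the corresponding columns of $\tB$ and to regard the corresponding variables as frozen. Freezing clearly preserves full rank, and mutation does too \cite[Lemma 3.2]{BFZ}.

By the Laurent phenomenon \cite{FZ}, inverting a cluster in $A$ gives the ring of Laurent polynomials in that cluster. So each cluster is a system of coordinates on an open torus in $\cA$. Once a seed is fixed, we write $T$ for its torus and $T_k$ for the torus of its mutation at $k$.

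\subsection{Localizations and upper bounds}
We quote two results, due to Muller and to Berenstein, Fomin and Zelevinsky.

\begin{theorem}[\cite{Mul}]\label{thm:muller}
A Louise cluster algebra is finitely generated. In case \textup{(2)} of the definition in Section~\ref{ssec:louise}, the open sets $\{x_i \neq 0\}$ and $\{x_j \neq 0\}$ cover $\cA$. These two sets and their intersection are the cluster varieties obtained by freezing $\{i\}$, $\{j\}$ and $\{i,j\}$.
\end{theorem}

\begin{theorem}[\cite{BFZ, Mul}]\label{thm:upper}
If $A$ is Louise and of full rank, then $A = \cO(T) \cap \cO(T_1) \cap \cdots \cap \cO(T_n)$ for every seed.
\end{theorem}

The precise sources are as follows. A Louise cluster algebra is locally acyclic \cite[Proposition 2.6]{MS}, so it is finitely generated and equal to its upper cluster algebra \cite[Theorems 4.1 and 4.2]{Mul}. A freezing that equals its upper cluster algebra is the corresponding localization \cite[Lemma 3.4]{Mul}, and the variables at the ends of a separating edge generate the unit ideal \cite[Section 5]{Mul}. In full rank, the upper cluster algebra is the intersection in Theorem~\ref{thm:upper} by \cite[Corollary 1.9]{BFZ}. These sources work over $\ZZ$. Both theorems pass to $\CC$, since flat base change commutes with localization and with finite intersections.

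\section{The $F$-Lefschetz property for cluster varieties}\label{sec:FL}

\subsection{Rank 1}
For $b \geq 1$, let
\[
Y_b = \{ (x,x',z) \in \CC \times \CC \times \CC^\ast : xx' = 1+z^b \}.
\]
The description of this surface as a blow-up is well known; see Gross, Hacking and Keel \cite{GHK}.

\begin{lemma}\label{lem:surface}
The surface $Y_b$ is smooth, irreducible and log Calabi--Yau.
\end{lemma}

\begin{proof}
Give $\PP^1 \times \PP^1$ coordinates $(x,z)$, and let $D_0$ be the anticanonical divisor formed by the four lines $x = 0,\infty$ and $z = 0,\infty$. Let $\sigma : \oY \to \PP^1 \times \PP^1$ be the blow-up of the $b$ points $x = 1+z^b = 0$, and let $D$ be the strict transform of $D_0$. The centers are smooth points of $D_0$. Hence $D$ has simple normal crossings, and $K_{\oY} + D = \sigma^\ast(K_{\PP^1 \times \PP^1} + D_0)$ is trivial.

The complement of $D$ lies over $\CC \times \CC^\ast$. There $\oY$ is the hypersurface $xu = (1+z^b)v$ in $\CC \times \CC^\ast \times \PP^1$, with $[u:v]$ the last coordinate, and $D$ is the locus $v=0$. Setting $x' = u/v$ identifies $\oY \setminus D$ with $Y_b$.
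\end{proof}

\subsection{Isolated cluster varieties}

\begin{lemma}\label{lem:isolated}
If $\cA$ has an isolated seed of full rank, then for some $b \geq 1$ there is a finite \'etale Galois cover $Y_b^n \times (\CC^\ast)^{m-n} \to \cA$.
\end{lemma}

\begin{proof}
Let $y = (y_1,\ldots,y_m)$ be the frozen variables. The top $n$ rows of $\tB$ vanish, so $\hy_k = y^{c_k}$ for linearly independent vectors $c_1,\ldots,c_n \in \ZZ^m$, and each $M_k$ is a unit of $A$. Mutation at $k$ changes $\tB$ only by negating column $k$. Hence $A$ is generated over $\CC[y^{\pm 1}]$ by the elements $x_k$ and $x''_k = x'_k/M_k$, which satisfy
\begin{equation}\label{eq:isolated}
x_k x''_k = 1+y^{c_k} \qquad (1 \leq k \leq n).
\end{equation}
These are defining relations. Indeed, they reduce any polynomial to a $\CC[y^{\pm 1}]$-combination of monomials divisible by no $x_kx''_k$, and such monomials are independent in $A$ because they have distinct multidegrees in $x_1,\ldots,x_n$.

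Let $C$ be a nonsingular $m \times m$ integer matrix whose first $n$ columns are $c_1,\ldots,c_n$, and put $b = |\det C|$. The matrix $Q = bC^{-1}$ is integral, so $y^c \mapsto z^{Qc}$ defines an isogeny $(\CC^\ast)^m \to (\CC^\ast)^m$. It pulls $y^{c_k}$ back to $z_k^b$. An isogeny is a finite \'etale Galois cover, and by \eqref{eq:isolated} its base change along $y : \cA \to (\CC^\ast)^m$ has total space $Y_b^n \times (\CC^\ast)^{m-n}$.
\end{proof}

\subsection{General case}

\begin{proposition}\label{prop:induction}
A Louise cluster variety $\cA$ of full rank is a smooth affine variety. If its dimension $n+m$ is even, then it is $F$-Lefschetz.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:muller}, $A$ is a finitely generated domain. We induct on $n$. If $\cA$ has an isolated seed, then by Lemmas \ref{lem:surface} and \ref{lem:isolated} it has a finite \'etale Galois cover by a smooth log Calabi--Yau variety. So $\cA$ is smooth, and in even dimension Proposition~\ref{prop:logCY} and Lemma~\ref{lem:closure}(1) apply. Otherwise Theorem~\ref{thm:muller} gives $\cA = U \cup V$, where $U$, $V$ and $U \cap V$ are Louise cluster varieties of full rank with fewer mutable variables. So $\cA$ is smooth, and in even dimension Lemma~\ref{lem:closure}(2) applies.
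\end{proof}

\section{GSV forms}\label{sec:GSV}

Throughout this section $\cA$ is Louise and of full rank, and hence smooth. We fix an arbitrary seed. That GSV forms are regular goes back to \cite{GSV} and \cite{Mul}; we include the short argument.

\subsection{The cohomology class of a GSV form}

\begin{proposition}\label{prop:GSV}
A GSV form $\gamma$ extends to a closed regular form on $\cA$, and its class $[\gamma]$ lies in $F^2H^2(\cA)$. If $\wB$ has rational entries, then $\pi^{-2}[\gamma] \in H^2(\cA,\QQ)$. If $\wB$ is invertible, then $[\gamma]$ is nondegenerate.
\end{proposition}

\begin{proof}
Put $\cA^\circ = T \cup T_1 \cup \cdots \cup T_n$. The complement of $\cA^\circ$ has codimension at least two. For if it contained a prime divisor $E$, then, $\cA$ being affine, $\cO(E)$ would have a global section with a pole along $E$. This function would be regular on $\cA^\circ$, contrary to Theorem~\ref{thm:upper}. It follows that regular forms on $\cA^\circ$ extend to $\cA$, and that $H^2(\cA,\QQ) \to H^2(\cA^\circ,\QQ)$ is an isomorphism of mixed Hodge structures.

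The terms of \eqref{eq:GSV} that involve a mutable variable $x_k$ add up to $2 \dlog \hy_k \wedge \dlog x_k$. Since $\dlog \hy_k \wedge \dlog(1+\hy_k) = 0$, the exchange relation \eqref{eq:exchange} turns this into $2 \dlog \hy_k \wedge \dlog (M_k/x'_k)$. So $\gamma$ is regular on each $T_k$, and therefore on $\cA$. It is closed because it is closed on $T$.

Now consider the group
\[
G = \{ g \in T : \hy_1(g) = \cdots = \hy_n(g) = 1 \}.
\]
For $g \in G$, the substitution $x_i \mapsto g_ix_i$ multiplies each $x'_k$ by a constant, by \eqref{eq:exchange}. So $G$ acts on $\cA^\circ$, preserving $\gamma$ and each of the tori. Let $I \subseteq H^2(\cA^\circ,\QQ)$ be the space of invariants. As the common kernel of the morphisms $g^\ast - 1$, it is a mixed Hodge substructure, and $[\gamma] \in I \otimes \CC$. We claim that the restriction map $I \to H^2(T,\QQ)$ is injective.

Write $\hy_k = w_k^{b_k}$, where $b_k \geq 1$ and $w_k$ is a Laurent monomial whose exponents have greatest common divisor $1$. The function $x_k$ is a unit on $T$ and on $T_l$ for $l \neq k$. So, by \eqref{eq:exchange}, its divisor on $\cA^\circ$ is
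\[
\operatorname{div}(x_k) = \sum_{\zeta^{b_k} = -1} E_{k,\zeta}, \qquad \text{where } E_{k,\zeta} = \{ w_k = \zeta \} \subset T_k .
\]
The $E_{k,\zeta}$ are smooth, irreducible and disjoint, and their union over all $k$ and $\zeta$ is $\cA^\circ \setminus T$. By the Gysin sequence, their classes span the kernel of $H^2(\cA^\circ,\QQ) \to H^2(T,\QQ)$.

An element $g \in G$ carries $E_{k,\zeta}$ to $E_{k,w_k(g)\zeta}$. Because $\tB$ has full rank, the homomorphism $(w_1,\ldots,w_n) : T \to (\CC^\ast)^n$ is surjective. Hence $w_k(G)$ contains every $b_k$-th root of unity, and $G$ is transitive on the components of $\operatorname{div}(x_k)$. Suppose that a linear combination of the classes $[E_{k,\zeta}]$ is invariant. Averaging over the finite group of permutations that $G$ induces on the $E_{k,\zeta}$, we rewrite it as a combination of the classes $[\operatorname{div}(x_k)]$. These classes are zero, which proves the claim.

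The forms $\pi^{-2} \dlog x_i \wedge \dlog x_j$ with $i<j$ give a basis of $H^2(T,\QQ)$, and their classes lie in $F^2$. By the claim and strictness, $I \otimes \CC \subseteq F^2H^2(\cA^\circ)$, so $[\gamma] \in F^2H^2(\cA)$. By the claim again, an element of $I \otimes \CC$ is rational as soon as its restriction to $T$ is. This applies to $\pi^{-2}[\gamma]$ when $\wB$ is rational.

Finally, if $\wB$ is invertible, then $n+m = 2d$ is even and $\gamma^d$ is a nonzero multiple of $\dlog x_1 \wedge \cdots \wedge \dlog x_{2d}$. So $[\gamma]^d$ has nonzero restriction to $T$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:surface} works for the surface $xx' = f(z)$, $z \neq 0$, whenever $f$ has simple roots. The cohomology of this surface is in general not split over $\QQ$; see \cite[Remark 7.4]{LS}. What is special about $f = 1+z^b$ is the symmetry permuting its roots.
\end{remark}

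\subsection{Forms of full rank}
The last ingredient is \cite[Lemma 5.12]{LS}, for which we give a direct proof.

\begin{lemma}\label{lem:completion}
If $n+m$ is even, then $\wB$ can be chosen integral and with nonzero determinant.
\end{lemma}

\begin{proof}
Choose an integral $\wB$ whose kernel $K \subseteq \QQ^{n+m}$ has the least possible dimension, and suppose that $K \neq 0$. A skew-symmetric matrix has even rank, so $\dim K \geq 2$. A vector in $K$ whose last $m$ coordinates vanish is a relation among the columns of $\tB$, and so is zero. Hence there are $i,j>n$ such that the $i$-th and $j$-th coordinates are linearly independent functions on $K$.

The matrix $\wB' = \wB + e_ie_j^T - e_je_i^T$ is another skew-symmetric extension of $\tB$. If $\wB' v = 0$, then $0 = u^T\wB' v = u_iv_j - u_jv_i$ for all $u \in K$. This forces $v_i = v_j = 0$, and then $v \in K$. So $\Ker \wB'$ is a proper subspace of $K$, a contradiction.
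\end{proof}

\section{The mixed Hodge structure of a Louise cluster variety}\label{sec:main}

We can now prove the three theorems of the introduction.

\begin{theorem}\label{thm:main}
Let $\cA$ be a Louise cluster variety of full rank and of dimension $e = n+m$. Then $\cA$ is a smooth affine variety, and $H^\ast(\cA)$ is of mixed Tate type and split over $\QQ$. Moreover:
\begin{enumerate}
\item If $e=2d$, then $(\cA,\gamma)$ has the curious Lefschetz property for every $\gamma \in H^{2,(2,2)}(\cA)$ with $\gamma^d \neq 0$. The class of every full rank GSV form is such a $\gamma$.
\item For all $p$ and $s$, we have $\dim H^{p+s,(p,p)}(\cA) = \dim H^{e-p+s,(e-p,e-p)}(\cA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:induction}, $\cA$ is a smooth affine variety.

Suppose that $e$ is even. Then $\cA$ is $F$-Lefschetz by the same proposition, and it has a rational nondegenerate class by Lemma~\ref{lem:completion} and Proposition~\ref{prop:GSV}. Proposition~\ref{prop:rigid} gives the Tate property, the splitting and the first sentence of (1). The second sentence follows from Proposition~\ref{prop:GSV}, since $F^2H^2(\cA) = H^{2,(2,2)}(\cA)$. Statement (2) is symmetric under $p \leftrightarrow e-p$, so it follows from \eqref{eq:curious}.

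Suppose that $e$ is odd, and append a zero row to $\tB$. This row stays zero under mutation, and no quiver changes. The new cluster variety is therefore $\cA \times \CC^\ast$, and it is Louise, of full rank and of even dimension. Restriction to $\cA \times \{1\}$ is defined over $\QQ$ and maps $H^{k,(p,q)}(\cA \times \CC^\ast)$ onto $H^{k,(p,q)}(\cA)$. So $H^\ast(\cA)$ is of mixed Tate type and split over $\QQ$. Put
\[
P_s(t) = \sum_p \dim H^{p+s,(p,p)}(\cA)\, t^p .
\]
By the K\"unneth formula, the corresponding polynomial for $\cA \times \CC^\ast$ is $(1+t)P_s(t)$. The even case gives $(1+t)P_s(t) = t^{e+1}(1+t^{-1})P_s(t^{-1})$. Hence $P_s(t) = t^eP_s(t^{-1})$, which is (2).
\end{proof}

\end{document}
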